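\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}^s}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of global well-posedness of the\\
Boltzmann equation in critical $L^1$-based spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niesdroy recently showed that the hard-sphere Boltzmann equation in $\R^d$ is globally well-posed, with scattering, for small data in $B^s_{1,1}L^1_v$ or $W^{s,1}L^1_v$, $s\ge d-1$. We give a short, self-contained proof of the full theorem. It rests on one inequality for products of transported functions, which follows from the fundamental theorem of calculus. Sobolev embeddings, paraproducts, a transference step and an approximation scheme for nonnegativity are not needed.

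\smallskip
\noindent\textbf{MSC 2020}: 35Q20
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the initial value problem
\begin{equation}\tag{IVP}\label{IVP}
 \partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f(0)=f^0,
\end{equation}
for a density $f(t,x,v)$, where $t\ge0$, $x,v\in\R^d$ and $d\ge1$. Suppressing $(t,x)$, we write the collision operator as $Q=Q^+-Q^-$ with
\begin{align*}
 Q^+(f,g)(v)&=\int_{\R^d}\int_{S^{d-1}_+}f(v^*)g(u^*)B(v-u,\omega)\dd\omega\dd u,\\
 Q^-(f,g)(v)&=\int_{\R^d}\int_{S^{d-1}_+}f(v)g(u)B(v-u,\omega)\dd\omega\dd u.
\end{align*}
Here $S^{d-1}_+$ is a fixed hemisphere and
\[
 v^*=v-[\omega\cdot(v-u)]\omega,\qquad u^*=u+[\omega\cdot(v-u)]\omega.
\]
The kernel is of cutoff hard-sphere type: $B(v-u,\omega)=|v-u|\,b(\cos\theta)$, where $\theta$ is the angle between $\omega$ and $v-u$ and $0\le b(\cos\theta)\le C|\cos\theta|$. We shall use only that
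\begin{equation}\label{eq_kernel}
 0\le B(v-u,\omega)\le C|v-u|.
\end{equation}
Free transport is denoted by $(U(t)\varphi)(x,v)=\varphi(x-tv,v)$.

Our purpose is to give a simple proof of the following theorem of Niesdroy \cite[Theorem~1.1]{Nie26}. The spaces are defined in Section~\ref{sec_spaces}, and mild solutions in Definition~\ref{def_mild}.

\begin{thm}[Global well-posedness for small initial data]\label{thm_main}
Let $s\ge d-1$, and let either $\X=B^s_{1,1}L^1_v$ with $s>0$, or $\X=W^{s,1}L^1_v$ with $s$ an integer. There is $\varepsilon_0>0$ such that, for every nonnegative $f^0$ with $\norm{f^0}_{\X}<\varepsilon_0$, problem \eqref{IVP} has exactly one global mild solution $f$ with $Q(f,f)\in L^1([0,\infty),\X)$. This solution is nonnegative, and the following statements hold.
\begin{enumerate}[(i)]
\item \emph{Continuity in time.} We have $f\in C([0,\infty),\X)$ and
\[
 \sup_{t\ge0}\norm{f(t)}_{\X}\le\norm{f^0}_{\X}+\norm{Q(f,f)}_{L^1_t\X}.
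\]
\item \emph{Lipschitz dependence.} The solutions $f,\tilde f$ with two such data $f^0,\tilde f^0$ satisfy
\[
 \sup_{t\ge0}\norm{f(t)-\tilde f(t)}_{\X}+\norm{Q(f,f)-Q(\tilde f,\tilde f)}_{L^1_t\X}\le3\norm{f^0-\tilde f^0}_{\X}.
\]
\item \emph{Scattering.} For some $f_\infty\in\X$ we have $\norm{f(t)-U(t)f_\infty}_{\X}\to0$ as $t\to\infty$.
\end{enumerate}
\end{thm}

The idea is to separate variables. Fix $v\ne u$. The characteristic directions $(1,v)$ and $(1,u)$, together with $d-1$ spatial directions orthogonal to $v-u$, form a basis of space-time with determinant $\pm|v-u|$. Assign $(1,v)$ to $f(\cdot,\cdot,v)$ and $(1,u)$ to $g(\cdot,\cdot,u)$, and share the other $d-1$ directions between the two functions \emph{in any way}. Now bound each function by the fundamental theorem of calculus in its own directions. The two bounds depend on complementary variables, so the integral of their product factorizes, and the determinant absorbs the weight in \eqref{eq_kernel}. This is Lemma~\ref{lem_key}.

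\begin{remark}
From \cite{Nie26} we keep the solution space, the cancellation of $|v-u|$ against a Jacobian, and the standard contraction argument with its consequences (i)--(iii). The simplifications are as follows.
\begin{enumerate}[(a)]
\item Lemma~\ref{lem_key} already allows source terms. It replaces three steps of \cite{Nie26}: the anisotropic embeddings, the estimate for free solutions, and its transference to the solution space.
\item Since the $d-1$ derivatives can be shared freely, the Sobolev case reduces to the Leibniz rule, with no intermediate $L^q$ spaces. In the Besov case all pairs of frequencies obey the same bound, so the five-term paraproduct decomposition disappears.
\item The $L^1$ version of the bilinear estimate shows directly that the negative part of the solution vanishes. In \cite{Nie26} the solution is constructed a second time, by an iteration whose steps each require a further fixed point and an integrating factor.
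\item Every mild solution lies in the ball on which we contract, so uniqueness needs no separate estimate for differences.
\end{enumerate}
\end{remark}

\subsection{Comments on the literature}
For large data, global renormalized solutions were constructed by DiPerna and Lions \cite{DL89}. The theory near vacuum began with Illner and Shinbrot \cite{IS84}, who used pointwise bounds along characteristics. Small-data results based on dispersive estimates can be found in \cite{Ars11,CDP21,HJKL24}.

Apart from \cite{Nie26}, the closest work is that of Hu, Liu, Peng and Zhou \cite{HLPZ26a} on weighted anisotropic Besov spaces in dimension three; see \cite{HLPZ26b} for the relativistic equation. In \cite{HLPZ26a} one coordinate axis is aligned with the relative velocity, as it is here. Interactions of dyadic pieces are then controlled by a div-curl lemma, and the collision operator by paraproducts.

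The tools used below have classical origins. For $d=1$, Lemma~\ref{lem_key} is Tartar's $L^1$ estimate for semilinear hyperbolic systems \cite{Tar80}. Related small-data results are due to Cercignani \cite{Cer88} for the Enskog equation and to Bony \cite{Bon90} for discrete velocity models. Bounding the factors of a product by functions of fewer variables is the device behind Gagliardo's proof of the Sobolev inequality \cite{Gag58}. Summing functions with Fourier support in balls when $s>0$ is standard in Littlewood--Paley theory \cite{BCD11}. Finally, proving nonnegativity by an $L^1$ estimate of the negative part is the method of Lu and Zhang \cite{LZ01}; see also \cite{Cho13}. We apply it to the supremum of the negative part along characteristics. No result of these works is assumed in the proof.

\subsection{Structure of the paper}
Section~\ref{sec_prelim} fixes notation and recalls Bernstein's inequality. Section~\ref{sec_bilinear} contains the basic inequality and the resulting bounds for $Q$. Theorem~\ref{thm_main} is proved in Section~\ref{sec_gwp}.

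\section{Notation and preliminaries}\label{sec_prelim}
Constants implicit in $\lesssim$ depend only on $d$, the regularity indices, the constant in \eqref{eq_kernel} and the cutoff $\eta$ below. Norms in $t$ are taken over $(0,\infty)$, and $p_-=\max(-p,0)$ for $p\in\R$.

\subsection{Fourier multipliers}
Fix any $\eta\in C_c^\infty(\R^d)$ equal to $1$ near the origin. Let $P_0$ be the Fourier multiplier in $x$ with symbol $\eta(\xi)$. For $j\ge1$ let $P_j$ have the symbol $\eta(2^{-j}\xi)-\eta(2^{1-j}\xi)$, on whose support $|\xi|$ is comparable to $2^j$. By scaling and Young's inequality, the $P_j$ are bounded on $L^1$ uniformly in $j$. We use the norms
\[
 \norm{h}_{W^{k,1}}=\sum_{|\alpha|\le k}\norm{D^\alpha h}_{L^1},\qquad
 \norm{h}_{B^s_{1,1}}=\sum_{j\ge0}2^{js}\norm{P_jh}_{L^1}
\]
for integers $k\ge0$ and real $s>0$.

\begin{lem}[Bernstein]\label{lem_bernstein}
If $h\in L^1(\R^d)$ has Fourier support in $\{|\xi|\le\lambda\}$, where $\lambda\ge1$, then
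\[
 \norm{h}_{W^{k,1}}\lesssim\lambda^k\norm{h}_{L^1},\qquad
 \norm{h}_{B^s_{1,1}}\lesssim\lambda^s\norm{h}_{L^1}.
\]
\end{lem}

\begin{proof}
Let $\rho$ be a Schwartz function with $\hat\rho=1$ on the unit ball. Differentiating $h=\lambda^d\rho(\lambda\,\cdot)*h$ and using Young's inequality gives the first bound. For the second, $P_jh=0$ unless $2^j\lesssim\lambda$, and $\sum_{2^j\lesssim\lambda}2^{js}\lesssim\lambda^s$ because $s>0$.
\end{proof}

\subsection{Function spaces}\label{sec_spaces}
From now on $E$ is the space $B^s_{1,1}$ or $W^{s,1}$ in Theorem~\ref{thm_main}. In both cases
\begin{equation}\label{eq_embedding}
 \norm{h}_{W^{d-1,1}}\lesssim\norm{h}_E;
\end{equation}
in the Besov case, apply Lemma~\ref{lem_bernstein} to each term of $h=\sum_jP_jh$.

Let $Y$ be $E$ or one of the spaces $W^{k,1}$, including $L^1=W^{0,1}$. We write $YL^1_v=L^1(\R^d_v,Y)$, so that $\X=EL^1_v$. Integrals with values in $Y$ are Bochner integrals. Mollification in $x$ shows that a measurable function whose $x$-sections lie in $Y$ is strongly measurable with values in $Y$.

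For a Banach space $Z$, let $\cA(Z)$ be the space of curves $\phi(t)=\phi(0)+\int_0^t\partial_r\phi(r)\dd r$, $t\ge0$, with $\phi(0)\in Z$ and $\partial_t\phi\in L^1_tZ$. Its norm is
\begin{equation}\label{eq_curve}
 [\phi]_Z:=\norm{\phi(0)}_Z+\norm{\partial_t\phi}_{L^1_tZ}\ \ge\ \sup_{t\ge0}\norm{\phi(t)}_Z.
\end{equation}
It is a copy of $Z\times L^1_tZ$, hence complete. We call $\phi(t,x)$ \emph{regular} if it is a finite sum of terms $a(t)h(x)$, where $h$ is a Schwartz function, $a\in C^1([0,\infty))$ and $a'$ has compact support. Since Schwartz functions are dense in $Y$, regular functions are dense in $\cA(Y)$.

Put $f^\#(t)=U(-t)f(t)$, that is, $f^\#(t,x,v)=f(t,x+tv,v)$. With $A=\partial_t+v\cdot\nabla_x$ we have $\partial_tf^\#=(Af)^\#$ in the sense of distributions. Let $\cN(Y)$ be the Banach space of all $f$ with $f^\#\in\cA(YL^1_v)$, normed by $[f^\#]_{YL^1_v}$. Since $U$ is a strongly continuous group of isometries of $YL^1_v$, it consists exactly of the $f\in C([0,\infty),YL^1_v)$ with $Af\in L^1_tYL^1_v$. By Fubini's theorem,
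\begin{equation}\label{eq_N}
 \norm{f}_{\cN(Y)}=\norm{f(0)}_{YL^1_v}+\norm{Af}_{L^1_tYL^1_v}=\int_{\R^d}[f^\#(\cdot,\cdot,v)]_Y\dd v.
\end{equation}
In particular, $\cN^s:=\cN(E)$ is the solution space of \cite{Nie26}, and $\cN^s\subset\cN(L^1)$.

\section{Bilinear estimates}\label{sec_bilinear}
We first fix a relative velocity $w\in\R^d$ and study the product
\[
 \Pi_w(\phi,\psi)(t,x):=|w|\,\phi(t,x-tw)\,\psi(t,x).
\]
All constants are independent of $w$.

\begin{lem}\label{lem_key}
Let $k,l\ge0$ be integers with $k+l\ge d-1$. For regular $\phi$ and $\psi$,
\[
 \norm{\Pi_w(\phi,\psi)}_{L^1_{t,x}}\lesssim[\phi]_{W^{k,1}}[\psi]_{W^{l,1}}.
\]
\end{lem}

\begin{proof}
We may assume that $k+l=d-1$ and $w\ne0$. An orthogonal change of $x$ alters the Sobolev norms by bounded factors, so we may also assume that $w=|w|e_1$. Write $x=(x_1,y,z)\in\R\times\R^k\times\R^l$, and let $D_y=\partial_{y_1}\cdots\partial_{y_k}$ and $D_z=\partial_{z_1}\cdots\partial_{z_l}$. If $k$ or $l$ is zero, the corresponding variable, derivative and integral are omitted.

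Apply the fundamental theorem of calculus to $\phi$ in each of $y_1,\dots,y_k,t$, and to $\psi$ in each of $z_1,\dots,z_l,t$. This gives
\begin{align*}
 |\phi(t,x)|&\le\Phi(x_1,z):=\int_{\R^k}\Big(|D_y\phi(0,x_1,y',z)|+\int_0^\infty|\partial_rD_y\phi(r,x_1,y',z)|\dd r\Big)\dd y',\\
 |\psi(t,x)|&\le\Psi(x_1,y):=\int_{\R^l}\Big(|D_z\psi(0,x_1,y,z')|+\int_0^\infty|\partial_rD_z\psi(r,x_1,y,z')|\dd r\Big)\dd z'.
\end{align*}
If we replace $t$ by the variable $\tau=x_1-t|w|$, the integral factorizes:
\[
 \norm{\Pi_w(\phi,\psi)}_{L^1_{t,x}}\le\int_{\R^{d+1}}\Phi(\tau,z)\Psi(x_1,y)\dd\tau\dd z\dd x_1\dd y=[D_y\phi]_{L^1}[D_z\psi]_{L^1}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem_product}
Let $Y\in\{L^1,E\}$, $\phi\in\cA(Y)$ and $\psi\in\cA(E)$. Then $\Pi_w(\phi,\psi)\in L^1_tY$ and
\[
 \norm{\Pi_w(\phi,\psi)}_{L^1_tY}\lesssim[\phi]_Y[\psi]_E.
\]
\end{lem}

\begin{proof}
It suffices to treat regular functions. Indeed, for regular approximations $\phi_n\to\phi$ and $\psi_n\to\psi$, the estimate makes $\Pi_w(\phi_n,\psi_n)$ a Cauchy sequence in $L^1_tY$. By \eqref{eq_curve} both factors converge locally in $L^1_{t,x}$, hence almost everywhere along a subsequence. So the limit is $\Pi_w(\phi,\psi)$.

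\textbf{Case 1: $Y=L^1$.} Use Lemma~\ref{lem_key} with $(k,l)=(0,d-1)$, and then \eqref{eq_embedding}.

\textbf{Case 2: $Y=E=W^{s,1}$.} By the Leibniz rule it is enough to bound $\Pi_w(D^\alpha\phi,D^\beta\psi)$ in $L^1_{t,x}$ for $|\alpha|+|\beta|\le s$. Take $k=s-|\alpha|$ and $l=s-|\beta|$. Then $k+l\ge s\ge d-1$, and Lemma~\ref{lem_key} gives
\[
 \norm{\Pi_w(D^\alpha\phi,D^\beta\psi)}_{L^1_{t,x}}\lesssim[D^\alpha\phi]_{W^{k,1}}[D^\beta\psi]_{W^{l,1}}\le[\phi]_E[\psi]_E.
\]

\textbf{Case 3: $Y=E=B^s_{1,1}$.} We have $\Pi_w(\phi,\psi)=\sum_{i,j\ge0}\Pi_w(P_i\phi,P_j\psi)$ pointwise. If $i\le j$, then at each time the summand has Fourier support in $\{|\xi|\lesssim2^j\}$. We apply Lemma~\ref{lem_bernstein}, then Lemma~\ref{lem_key} with $(k,l)=(d-1,0)$, and then Lemma~\ref{lem_bernstein} again together with $d-1\le s$:
\begin{align*}
 \norm{\Pi_w(P_i\phi,P_j\psi)}_{L^1_tE}
 &\lesssim2^{js}\norm{\Pi_w(P_i\phi,P_j\psi)}_{L^1_{t,x}}\\
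 &\lesssim2^{js}[P_i\phi]_{W^{d-1,1}}[P_j\psi]_{L^1}
 \lesssim2^{is}[P_i\phi]_{L^1}\,2^{js}[P_j\psi]_{L^1}.
\end{align*}
If $i>j$, the same steps with $(k,l)=(0,d-1)$ give the same final bound. Now sum over $i$ and $j$, using $\sum_i2^{is}[P_i\phi]_{L^1}=[\phi]_E$ and the same identity for $\psi$.
\end{proof}

Integrating over the velocities, we obtain the bounds for the collision operator.

\begin{lem}\label{lem_Q}
There is $K>0$ such that the following holds for all $g\in\cN^s$.
\begin{enumerate}[(a)]
\item If $f\in\cN(L^1)$, then each of $Q^\pm(|f|,|g|)$ and $Q^\pm(|g|,|f|)$ has $L^1_{t,x,v}$-norm at most $K\norm{f}_{\cN(L^1)}\norm{g}_{\cN^s}$. In particular, the integrals defining $Q^\pm(f,g)$ converge absolutely almost everywhere.
\item If $f\in\cN^s$, then $Q(f,g)\in L^1_t\X$ and $\norm{Q(f,g)}_{L^1_t\X}\le K\norm{f}_{\cN^s}\norm{g}_{\cN^s}$.
\end{enumerate}
\end{lem}

\begin{proof}
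Let $Y\in\{L^1,E\}$ and $f\in\cN(Y)$. Write $f_v=f(\cdot,\cdot,v)$, and similarly for $g$, $f^\#$ and $g^\#$. Then
\[
 |v-u|\,(f_vg_u)(t,x+tu)=\Pi_{v-u}(f^\#_v,g^\#_u)(t,x).
\]
The norm of $Y$ is translation invariant, so Lemma~\ref{lem_product} and \eqref{eq_N} give
\[
 J:=\iint|v-u|\,\norm{f_vg_u}_{L^1_tY}\dd u\dd v\lesssim\iint[f^\#_v]_Y[g^\#_u]_E\dd u\dd v=\norm{f}_{\cN(Y)}\norm{g}_{\cN^s}.
\]
For each $\omega$, the map $(v,u)\mapsto(v^*,u^*)$ swaps the $\omega$-components of $v$ and $u$. It therefore preserves Lebesgue measure and $|v-u|$. Hence, by \eqref{eq_kernel},
\[
 \int_{S^{d-1}_+}\iint\Big(\norm{f_{v^*}g_{u^*}}_{L^1_tY}+\norm{f_vg_u}_{L^1_tY}\Big)B(v-u,\omega)\dd u\dd v\dd\omega\lesssim J.
\]
Since $J$ is symmetric in $f$ and $g$, this also holds with $f$ and $g$ exchanged on the left. For $Y=L^1$ we obtain (a) by Tonelli's theorem. For $Y=E$ we obtain (b) by Minkowski's integral inequality.
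\end{proof}

\section{Global well-posedness for small initial data}\label{sec_gwp}
We use the same notion of solution as \cite{Nie26}.

\begin{definition}\label{def_mild}
A global mild solution of \eqref{IVP} is an element $f$ of $\cN^s$ with $f(0)=f^0$ and $Af=Q(f,f)$. Equivalently,
\begin{equation}\label{eq_mild}
 f^\#(t)=f^0+\int_0^tQ(f,f)^\#(r)\dd r\qquad\text{for all }t\ge0.
\end{equation}
\end{definition}

Note that any $f$ satisfying \eqref{eq_mild} with $f^0\in\X$ and $Q(f,f)\in L^1_t\X$ belongs to $\cN^s$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
With $K$ from Lemma~\ref{lem_Q}, set $R=1/(4K)$ and $\varepsilon_0=R/2$, so that
\begin{equation}\label{eq_R}
 \varepsilon_0+KR^2<R.
\end{equation}

\emph{Existence.} For $f\in\cN^s$, let $\Gamma f$ be the element of $\cN^s$ with $(\Gamma f)(0)=f^0$ and $A\Gamma f=Q(f,f)$. By Lemma~\ref{lem_Q}(b) and \eqref{eq_R}, $\Gamma$ preserves the ball $\mathcal B=\{\norm{f}_{\cN^s}\le R\}$. For $f,\tilde f\in\mathcal B$ we write $Q(f,f)-Q(\tilde f,\tilde f)=Q(f,f-\tilde f)+Q(f-\tilde f,\tilde f)$ and find
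\begin{equation}\label{eq_difference}
 \norm{Q(f,f)-Q(\tilde f,\tilde f)}_{L^1_t\X}\le2KR\norm{f-\tilde f}_{\cN^s}=\tfrac12\norm{f-\tilde f}_{\cN^s}.
\end{equation}
The left-hand side equals $\norm{\Gamma f-\Gamma\tilde f}_{\cN^s}$. By Banach's fixed point theorem, $\mathcal B$ contains exactly one mild solution $f$.

\emph{Uniqueness.} We show that every mild solution $g$ with datum $f^0$ lies in $\mathcal B$. For $T\ge0$ define $g_T\in\cN^s$ by $g_T^\#(t)=g^\#(\min(t,T))$. Since $g_T=g$ on $[0,T]$, Lemma~\ref{lem_Q}(b) gives
\[
 n(T):=\norm{g_T}_{\cN^s}=\norm{f^0}_{\X}+\int_0^T\norm{Q(g,g)(t)}_{\X}\dd t\le\varepsilon_0+Kn(T)^2.
\]
The function $n$ is continuous, $n(0)<R$, and by \eqref{eq_R} it never takes the value $R$. Hence $\norm{g}_{\cN^s}=\lim_{T\to\infty}n(T)\le R$.

\emph{Nonnegativity.} Since $Q(f,f)\in L^1_{t,x,v}$, we can choose a representative of $f$ such that $f^\#$ is continuous in $t$ and, for almost every $(x,v)$, \eqref{eq_mild} holds for all $t$. Put
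\[
 m(x,v):=\sup_{t\ge0}\big(f^\#(t,x,v)\big)_-,\qquad h(t):=U(t)m.
\]
The supremum may be taken over rational $t$, so $m$ is measurable. As $f^0\ge0$, we have $m\le\int_0^\infty|Q(f,f)^\#|\dd r$, so $m\in L^1_{x,v}$. Moreover $f_-\le h$ and $\norm{h}_{\cN(L^1)}=\norm{m}_{L^1_{x,v}}$.

For real numbers $p,q$ we have $-pq\le p_-|q|+|p|q_-$, and if $p<0$ also $pq\le p_-|q|$. We use the first inequality in the gain term and the second in the loss term. Almost everywhere on $\{f<0\}$ this yields
\[
 -Q(f,f)\le S:=Q^+(h,|f|)+Q^+(|f|,h)+Q^-(h,|f|).
\]
If $f^\#(t,x,v)<0$, integrate the equation from the last zero of $f^\#(\cdot,x,v)$ before $t$, which exists because $f^0\ge0$. As $S\ge0$, we obtain $m\le\int_0^\infty S^\#\dd r$ for almost every $(x,v)$. Lemma~\ref{lem_Q}(a) now gives
\[
 \norm{m}_{L^1_{x,v}}\le\norm{S}_{L^1_{t,x,v}}\le3KR\norm{m}_{L^1_{x,v}}=\tfrac34\norm{m}_{L^1_{x,v}}.
\]
Thus $m=0$, that is, $f\ge0$.

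\emph{Properties (i)--(iii).} Statement (i) follows from $f\in\cN^s$, \eqref{eq_curve} and \eqref{eq_N}.

For (ii), let $\delta=\norm{f^0-\tilde f^0}_{\X}$ and $\kappa=\norm{Q(f,f)-Q(\tilde f,\tilde f)}_{L^1_t\X}$. Then $\norm{f-\tilde f}_{\cN^s}=\delta+\kappa$, so \eqref{eq_difference} says that $\kappa\le\delta$. By \eqref{eq_curve}, the left-hand side of (ii) is at most $(\delta+\kappa)+\kappa\le3\delta$.

For (iii), set $f_\infty=f^0+\int_0^\infty Q(f,f)^\#(r)\dd r\in\X$. By \eqref{eq_mild},
\[
 \norm{f(t)-U(t)f_\infty}_{\X}=\norm{f^\#(t)-f_\infty}_{\X}\le\int_t^\infty\norm{Q(f,f)(r)}_{\X}\dd r,
\]
which tends to zero as $t\to\infty$.
\end{proof}

\end{document}
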